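\documentclass[12pt,aps,prd,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\sump}{\sideset{}{'}\sum}
\newcommand{\av}[1]{\left\langle #1 \right\rangle}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Superoblique Parameters at Two Loops and Tests of
Focus Point Supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Squarks and sleptons that are too heavy to produce can still be weighed
through the superoblique parameters, the differences between gaugino
couplings and gauge couplings. The matching conditions for these
parameters have been known to one loop. We derive their two-loop strong
corrections for any $\tan\beta$, and their two-loop top Yukawa
corrections for large $\tan\beta$, in closed form and for arbitrary
sfermion masses. For a representative focus point spectrum, the two-loop
terms change the inferred scalar mass by a factor of about 1.5.
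\end{abstract}

\maketitle

\section{Introduction}

Squarks have not been found at the weak scale. Their absence, the Higgs
boson mass, and the bounds on flavor and $CP$ violation are all easily
accommodated if the scalar superpartners are much heavier than the
gauginos and Higgsinos. Focus point supersymmetry reconciles such a
spectrum with naturalness~\cite{FMM}, and split supersymmetry accepts it
as fine-tuned~\cite{AD,GR}. To compare the two, one needs the masses of
particles that may never be produced.

These masses leave a trace in the couplings of the light superpartners.
Supersymmetry equates each gaugino coupling $h_i$ to a gauge coupling
$g_i$, and heavy scalars spoil the equality by amounts that do not
decouple~\cite{superoblique}. Feng and Wilczek~\cite{FW} proposed using
these superoblique parameters to distinguish the two frameworks. They
worked with the leading logarithm,
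\begin{equation}
\frac{h_i}{g_i}-1\approx\frac{4g_i^2}{16\pi^2}\ln R\ ,
\label{LL}
\end{equation}
where $R$ is the ratio of the scalar mass to the weak scale, and
estimated that $R$ could be found to within an order of magnitude.

More is known about the couplings that remain when all sfermions are
heavy, namely those of a gaugino to a Higgs boson and a Higgsino. Their
evolution has been computed at one~\cite{AD,GR} and two
loops~\cite{twoloopRG}. Finite one-loop corrections were studied in
Refs.~\cite{Kiyoura,GL}, and Bagnaschi, Giudice, Slavich and
Strumia~\cite{BGSS} gave the complete one-loop matching conditions. To
our knowledge the matching has not been taken further, although it has
for the Higgs quartic and gauge couplings~\cite{BDPS,review}. The closest
two-loop results are the strong corrections to chargino and neutralino
pole masses~\cite{pole}. They contain the strong effects studied here
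implicitly and at fixed order, but they do not give the effective
couplings and do not include terms of order $y_t^4$.

Here we derive the matching conditions at orders $g_3^2y_t^2$,
$g_3^2g_{1,2}^2$ and $y_t^4$. We first state the result, then derive and
check it, and finally apply it to focus point spectra.

\section{Superoblique Parameters}

We consider the minimal supersymmetric standard model (MSSM) with heavy,
flavor-diagonal sfermions and one heavy Higgs doublet of mass $m_A$.
Gaugino masses, $\mu$, $A$-terms and the weak scale are neglected
relative to these masses, as are all Yukawa couplings except $y_t$. The
light doublet $H$ has the interactions
\begin{equation}
-{\cal L}=\frac{H^\dagger}{\sqrt2}
\Big(h_{2u}\sigma^a\tilde W^a+\sqrt{\tfrac35}\,h_{1u}\tilde B\Big)\tilde H_u
+\frac{H^Ti\sigma^2}{\sqrt2}
\Big(-h_{2d}\sigma^a\tilde W^a+\sqrt{\tfrac35}\,h_{1d}\tilde B\Big)\tilde H_d
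+\text{h.c.}
\end{equation}
The $h$'s and $g_{1,2}$ are $\overline{\rm MS}$ couplings of the
effective theory at a scale $\bar\mu$, with $g_1$ in SU(5) normalization.
The scalar masses and $y_t$ are $\overline{\rm DR}'$
parameters~\cite{DRp} of the MSSM. As in Ref.~\cite{BGSS}, $\beta$ is the
angle that diagonalizes the Higgs mass matrix at zero momentum. We write
\begin{gather}
\kappa=\frac1{16\pi^2}\ ,\qquad a=\tfrac43\kappa g_3^2\ ,\qquad
\eta=\kappa y_t^2\ ,\qquad \zeta_2=\frac{\pi^2}6\ ,\nonumber\\
x=m_{Q_3}^2\ ,\qquad y=m_{U_3}^2\ ,\qquad r=y/x\ ,\qquad
L_x=\ln(x/\bar\mu^2)\ ,
\end{gather}
and similarly $L_y$, $L_f$ and $L_A$ for the other squared masses. The
stop mass ratio enters through $E(r)=\zeta_2-\Li(1-r)$ and
\begin{align}
f_1&=(1-r)^2E(1/r)-\tfrac12\ln^2r-r(1+\ln r)\ ,\nonumber\\
f_2&=(1-r)\left[E(1/r)+E(r)/r\right]-\tfrac12\ln^2r+\ln r\ ,\\
f_3&=(1-r)(3+r)E(1/r)+r(1+\ln r)\ .\nonumber
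\end{align}
A primed sum means that one adds the term with $Q\leftrightarrow U$,
$x\leftrightarrow y$ and $r\to1/r$.

Our result is
\begin{align}
h_{iu}&=g_i\sin\beta\ \frac{1+V_i}{\sqrt{1+Z}}\,
(1+O_i+\delta_H+\Delta_{iu})\ ,\nonumber\\
h_{id}&=g_i\cos\beta\,(1+O_i+\delta_H+\Delta_{id})\ .
\label{main}
\end{align}
The oblique, vertex, Higgsino and Higgs contributions are, respectively,
\begin{align}
O_i&=\kappa g_i^2\sum_fT_i^f\Big[\tfrac13L_f-\tfrac14
+a_f\big(L_f+2\zeta_2-\tfrac{37}{12}\big)\Big]\ ,\label{O}\\
V_i&=3\eta\sump\Big\{w_Q(1-L_x)
+a\,w_Q\big[2L_x^2-8L_x+9+f_2-f_1\big]
+\eta\,\tau_Q\big[\tfrac12f_2-\zeta_2\big]\nonumber\\
&\qquad+\eta\,w_Q\Big[-\tfrac32(L_x-2)^2
+n_Q\big(\tfrac12+(1+r)(1-L_y)-\tfrac12f_1-\zeta_2\big)\Big]\Big\}\ ,
\label{V}\\
Z&=3\eta\sump\Big\{\tfrac14-\tfrac12L_x
+a\big[L_x^2-3L_x+2-\zeta_2-\tfrac12f_3\big]\nonumber\\
&\qquad+\eta\Big[-\tfrac{27}{16}+\tfrac32L_x-\tfrac34L_x^2
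+n_Q\big(\tfrac38-\tfrac12\zeta_2+\tfrac12r(1-L_y)\big)\Big]\Big\}\ ,
\label{Z}\\
\delta_H&=3\eta\sin^2\!\beta\sump\Big\{
a\big[\tfrac5{16}-\tfrac12\zeta_2-\tfrac12L_x-\tfrac14L_x^2\big]
+\eta\,n_Q\big[\tfrac5{32}-\tfrac14\zeta_2-\tfrac18L_y^2\big]\Big\}\ .
\label{H}
\end{align}
Here $T_i^f$ is the Dynkin index of the sfermion multiplet $f$, so that
$\sum_fT_i^f=6$, and $a_f$ is $a$ for squarks and zero for sleptons. The
other group factors are $(n_Q,n_U)=(1,2)$ and
\begin{equation}
(w_Q,w_U,\tau_Q,\tau_U)=
\begin{cases}
(-\frac13,\ \frac43,\ -\frac43,\ \frac23) & i=1\ ,\\
(1,\ 0,\ 0,\ 0) & i=2\ .
\end{cases}
\label{weights}
\end{equation}
The $\Delta$'s are the one-loop terms from the heavy doublet and the
change of scheme. They involve no colored lines, and we take them from
Ref.~\cite{BGSS}. With $c=\cos\beta$,
\begin{align}
\Delta_{1u}/\kappa&=\tfrac3{16}g_2^2(7c^2-2)+\tfrac3{80}g_1^2(7c^2-4)
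+\big[\tfrac1{10}g_1^2-\tfrac9{40}(g_1^2+5g_2^2)c^2\big]L_A\ ,\nonumber\\
\Delta_{2u}/\kappa&=g_2^2\big(\tfrac56-\tfrac{11}{16}c^2\big)
+\tfrac3{80}g_1^2(7c^2-2)
+\big[\tfrac16g_2^2+\tfrac1{40}(35g_2^2-9g_1^2)c^2\big]L_A\ ,
\end{align}
and $\Delta_{id}$ follows from $c\to\sin\beta$.

Several features of the result should be noted:
\begin{itemize}
\item The one-loop terms agree with Eqs.~(15)--(18) of Ref.~\cite{BGSS},
and the first term of $O_i$ is Eq.~(\ref{LL}). The dependence of the
two-loop terms on $\bar\mu$ follows from known renormalization group
equations. Their constants and their dependence on $r$ do not.

\item The strong corrections hold for any $\tan\beta$. The terms of order
$y_t^4$ omit corrections proportional to $\cos^2\beta$, which is small in
focus point models. We have not computed the two-loop terms of order
$g_{1,2}^2y_t^2$ and $g_{1,2}^4$.

\item Define $\tilde U_i=h_{iu}/(g_i\sin\beta)-1$. For $x=y=\bar\mu^2$
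and large $\tan\beta$, the terms involving $y_t$ reduce to
\begin{align}
\tilde U_1&\supset3\eta\big[\tfrac34+\tfrac{73}8a
+\big(\tfrac{11}8-\tfrac53\zeta_2\big)\eta\big]\ ,\nonumber\\
\tilde U_2&\supset3\eta\big[\tfrac34+\tfrac{73}8a
-\big(\tfrac{21}8+\zeta_2\big)\eta\big]\ .
\end{align}
Thus the top Yukawa coupling distinguishes the Bino from the Wino even
for degenerate stops, an effect that is absent at one loop.
\end{itemize}

\section{Strong Corrections}

We use the standard method for decoupling relations~\cite{CKS}. All
integrands are expanded in the external momenta, so that loops of the
effective theory are scaleless and vanish. The bare effective coupling is
then
\begin{equation}
h_{iu}^0=\frac{(\hat g_i\sin\beta)^0\,(1+V_i^0)}
{\sqrt{(1+Z_\lambda^0)(1+Z^0)(1+Z_H^0)}}\ ,
\label{bare}
\end{equation}
where $\hat g_i$ is the MSSM gauge coupling, $V_i^0$ is the vertex
correction at zero momentum, and $Z_\lambda^0$, $Z^0$ and $Z_H^0$ correct
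the kinetic terms of the gaugino, $\tilde H_u$ and $H$. Our definition of
$\beta$ removes mixing with the heavy doublet on the external leg. For
$h_{id}$ one replaces $\sin\beta$ by $\cos\beta$ and omits $V_i^0$ and
$Z^0$.

We work in Euclidean space and Feynman gauge, with dimensional reduction
to $d=4-2\ep$. For a function $X$ of $k^2$, let
\begin{equation}
\av X=\int_k\frac{X}{k^2(k^2+x)}\ ,\qquad
t_x\equiv\av1=\frac{e^{-\ep L_x}}{\ep(1-\ep)}\ ,\qquad
\theta=1-\frac2d\ ,\qquad b_x=\theta\,t_x\ .
\end{equation}
The value of $t_x$ fixes the normalization of the measure. In a fermion
self-energy, the term linear in the external momentum is $\theta\av X$ if
that momentum is sent through a massless fermion line. If it is sent
through the scalar line, the term is
$(2/d)\int_kX/(k^2+x)^2=(2/d)\,\partial_x(x\av X)$, with $X$ held fixed.

At one loop $Z_H^0=0$ and
\begin{equation}
V_i^0=3\eta\sump w_Qt_x\ ,\qquad Z^0=3\eta\sump b_x\ ,\qquad
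Z_\lambda^0=2\kappa g_i^2\sum_fT_i^fb_f\ .
\label{oneloop}
\end{equation}
The weights $w_Q$ and $w_U$ are minus the charges of $Q$ and $U$ in units
of the charge of the external Higgs field. The charge is hypercharge for
the Bino and $T_3$ for the Wino.

The two-loop diagrams are built from a few one-loop subdiagrams. Let
$G_x=\int_q[(q^2+x)(k-q)^2]^{-1}$. In units of $a$,
\begin{align}
\sigma_x&=G_0+G_x+x(G_x-t_x)/k^2\ ,\nonumber\\
\pi_x&=2k^2(G_0-G_x)+2x(G_x-t_x)\ ,\nonumber\\
\Gamma_x&=\int_q\frac{q\cdot(q+k)}{q^2(q^2+x)(k-q)^2}
=\tfrac12\big[3G_x-t_x+k^2(G_0-G_x)/x\big]\ ,\label{sub}\\
M_x&=\int_q\frac{2\,q\cdot(q-k)}{q^2(q^2+x)(k-q)^2}
=G_x+t_x-k^2(G_0-G_x)/x\ .\nonumber
\end{align}
The inverse quark propagator is multiplied by $1+a\sigma_x$, where $G_0$
comes from the gluon and the rest from the gluino. The inverse squark
propagator is $k^2+x+a\pi_x$, including gluon, gluino and quartic terms.
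Gluon exchange across a quark--squark vertex gives $\Gamma_x$, and across
the Higgs--quark vertex it gives $4G_0$. Gluino exchange across the
Higgsino vertex gives $M$, evaluated at the mass of the squark inside the
subdiagram.

All the outer integrals reduce to the known vacuum integral~\cite{FJJ}
\begin{gather}
I(x,y)=\int_k\frac{G_y}{k^2+x}
=-xj_x-yj_y-(x-y)\Li(1-r)+\tfrac12y\ln^2r+{\cal O}(\ep)\ ,\nonumber\\
j_x=\frac{1-\ep}{2(1-2\ep)}\,t_x^2\ .
\end{gather}
The reduction uses partial fractions, mass derivatives, and the relations
\begin{equation}
\int_k\frac{G_y}{k^4}=\frac{1-2\ep}{y}I(y,0)\ ,\qquad
\int_k\frac{G_y}{k^6}=-\frac{\ep(1-2\ep)}{y^2}I(y,0)\ ,
\label{ibp}
\end{equation}
which follow by doing the massless integral first. Dropping terms that
vanish with $\ep$, we find
\begin{align}
\av{G_0}&=-I(x,0)/x=j_x+\zeta_2\ ,\nonumber\\
\av{\Gamma_x}&=2[I(x,0)-I(x,x)]/x-\tfrac12t_x^2
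=2j_x-2\zeta_2-\tfrac12t_x^2\ ,\nonumber\\
\av{\frac{\pi_x}{k^2+x}}&=[4\ep I(x,0)-2I(x,x)]/x-2t_x^2=2\ ,
\label{table}\\
\av{\sigma_y}&=\frac{(2-2\ep-r)I(y,0)-(1-r)I(x,y)-I(x,0)}{x}+rt_xt_y
=2j_x+f_1\ ,\nonumber\\
\av{M_y}&=\frac{I(y,0)-I(x,y)}x-\frac{I(x,0)-I(x,y)}y+t_xt_y
=t_x^2+f_2\ .\nonumber
\end{align}

Consider first the vertex. The one-loop diagram is a triangle, and a
gluon can dress any side or span any corner. To count gluino diagrams,
follow the two colored lines from the Higgsino vertex, where one is a
squark, to the Higgs vertex, where both are quarks. The external gaugino
and one end of the massless gluino turn a squark into a quark, and the
other end does the reverse. Four orderings are possible: three
self-energies and one exchange across the Higgsino vertex. The two-loop
vertex is therefore $3\eta a\sum'w_Qv$, with
\begin{equation}
v=\av{4G_0+2\Gamma_x+M_y-\sigma_x-\sigma_y-\frac{\pi_x}{k^2+x}}
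=4j_x-1+f_2-f_1\ .
\label{v}
\end{equation}
The squark masses need no counterterm at this order, and
$\eta^0=\eta(1-4a/\ep)$ adds $-4t_x/\ep$. Since
\begin{equation}
4j_x-\frac4\ep t_x=-\frac2{\ep^2}+\frac2\ep+2L_x^2-8L_x+10\ ,
\end{equation}
minimal subtraction gives the strong term in Eq.~(\ref{V}).

The Higgsino self-energy has insertions on both lines, gluon exchange,
and gluino exchange. In the last diagram we send the external momentum
through one squark line and then one quark line. The sum is
$3\eta a\sum'z$, with
\begin{equation}
z=\theta\av{2\Gamma_x+M_y-\frac{\pi_x}{k^2+x}}
+\frac2d\,\partial_x\big(x\av{M_y-\sigma_y}\big)\ .
\end{equation}
The derivatives follow from Eq.~(\ref{table}):
\begin{align}
\partial_x(x\av{\sigma_y})&=(1-\ep)t_x^2+(1-r^2)E(1/r)
-\tfrac12\ln^2r+r(1+\ln r)\ ,\nonumber\\
\partial_x(x\av{M_y})&=(1-2\ep)t_x^2-1+2\zeta_2+2\ln r+2(1-r)E(r)/r\ .
\label{deriv}
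\end{align}
They give $\sum'z=\sum'(t_x^2-\frac12-\zeta_2-\frac12f_3)$. Adding the
counterterm $-4b_x/\ep$ and using
\begin{equation}
t_x^2-\frac4\ep b_x=-\frac1{\ep^2}+\frac1\ep+L_x^2-3L_x+\frac52\ ,
\end{equation}
we obtain the strong term in Eq.~(\ref{Z}).

In the gaugino self-energy the quark and squark belong to the same
multiplet, and gluino exchange between them would require a gluino mass.
For a squark of squared mass $x$, then, $b_x$ in $Z_\lambda^0$ becomes
$b_x+az_\lambda$, where
\begin{equation}
z_\lambda=\theta\av{2\Gamma_x-\frac{\pi_x}{k^2+x}}
-\frac2d\big[(1-\ep)t_x^2+1\big]
=\frac1\ep+2-2L_x-2\zeta_2\ .
\label{zl}
\end{equation}
The square bracket is the first line of Eq.~(\ref{deriv}) at $r=1$. The
corresponding gauge boson result is known. For a light gluino,
Eqs.~(22)--(24) of Ref.~\cite{BDPS}, together with the usual one-loop
sfermion term, give
\begin{equation}
\frac{\hat g_i^2}{g_i^2}-1\supset-\kappa g_i^2\sum_fT_i^f
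\Big[\tfrac13L_f+a_f\big(\tfrac{13}6+2L_f\big)\Big]\ ,
\end{equation}
including the change of scheme. Half of this, minus half the finite part
of $Z_\lambda^0$, is Eq.~(\ref{O}).

It remains to normalize $H$. Squark tadpoles do not depend on momentum,
so only insertions in the top quark loop contribute:
\begin{equation}
Z_H^0=-6\eta a\sin^2\!\beta\ \theta\sump\int_k\frac{\sigma_x}{k^4}\ ,
\qquad
\int_k\frac{\sigma_x}{k^4}=-\frac{e^{-2\ep L_x}}{2\ep^2}-\zeta_2\ ,
\end{equation}
by Eq.~(\ref{ibp}). The effective theory has its own counterterm,
$h^0=h(1+3\eta_{\rm eff}/2\ep+\cdots)$. Its Yukawa coupling,
$\eta_{\rm eff}=\eta\sin^2\!\beta\,[1-2a\sum'(b_x-1/2\ep)]$, multiplies a
pole and must be kept through order $\ep$. Together these contribute
$3\eta a\sin^2\!\beta\sum'D_x$ to $\delta_H$, where
\begin{align}
D_x&=\theta\int_k\frac{\sigma_x}{k^4}
+\frac1\ep\Big(b_x-\frac1{2\ep}\Big)\nonumber\\
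&=-\frac1{4\ep^2}+\frac3{8\ep}+\frac3{16}
-\frac{\zeta_2}2-\frac{L_x}2-\frac{L_x^2}4\ .
\label{D}
\end{align}
Finally, we convert $h$ to the $\overline{\rm MS}$ scheme. When the
electroweak couplings vanish, the Higgsinos and electroweak gauginos are
free fields in the effective theory, so the conversion acts only through
$H$. Equations~(19)--(21) of Ref.~\cite{BDPS} show that it shifts $Z_H$
by $-\frac32\eta a\sin^2\!\beta$. This changes $3/16$ to $5/16$ and gives
the strong term in Eq.~(\ref{H}).

\section{Top Yukawa Corrections}

We now set $\sin\beta=1$, so that $H=H_u$ is massless. If auxiliary
fields are retained, superpotential vertices connect only to conjugate
vertices, and no triangle of them can form. Every diagram of order
$y_t^4$ is then a one-loop diagram with a second loop inserted in the $Q$
line or the $U$ line. These insertions have multiplicities $n_Q=1$ and
$n_U=2$. In units of $\eta$, the self-energies of the quark and squark in
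$Q$ are $\frac12n_Q\sigma_y$ and $n_QP$, where
\begin{equation}
P=k^2G_0-yt_y\ ,\qquad
\av{\frac P{k^2+x}}=(1-2\ep)j_x+\zeta_2-\ep\,r\,t_xt_y\ .
\end{equation}

The gaugino may also attach inside the inserted loop. Let $\tau_Q$ and
$\tau_Q'$ be the charges of the colored multiplet and the Higgs multiplet
in the loop on the $Q$ line, summed over components and in units of the
external Higgs charge. This gives the values in Eq.~(\ref{weights}), and
charge conservation gives $\tau_Q+\tau_Q'=n_Qw_Q$. If the insertion ends
on a quark line, it is a vertex correction $M_y/2$ or $M_0/2=(1-\ep)G_0$.
If it ends on an auxiliary field, the external Higgs boson enters through
a quartic vertex, and the diagram is
\begin{equation}
F(u,u')=\int_k\int_q
\frac{k\cdot q}{k^2(k^2+y)\,q^2(q^2+u)\,[(k-q)^2+u']}\ .
\end{equation}
Here $u$ is the squared mass of the scalar that meets the gaugino. The
two cases are
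\begin{align}
F(y,0)&=[I(y,0)-I(y,y)]/y-\tfrac12t_y^2=j_y-\tfrac12t_y^2-\zeta_2\ ,
\nonumber\\
F(0,y)&=[(1-\ep)I(y,0)-\tfrac12I(y,y)]/y=\ep j_y-\zeta_2\ .
\end{align}
The bare two-loop terms are thus
\begin{align}
V_i^0&\supset3\eta^2\sump\bigg\{
-w_Q\av{\frac{n_Q\sigma_y+n_U\sigma_x}2+\frac{n_QP}{k^2+x}}\nonumber\\
&\qquad\qquad+\tau_Q\Big[\tfrac12\av{M_y}+F(y,0)\Big]
+\tau_Q'\Big[\tfrac12\av{M_0}+F(0,y)\Big]\bigg\}\ ,\label{Vt}\\
Z^0&\supset3\eta^2\sump\bigg\{-\frac{n_U}d\big[(1-\ep)t_x^2+1\big]
-\theta\,n_Q\av{\frac P{k^2+x}}\bigg\}\ .\label{Zt}
\end{align}

The counterterms are $\eta^0=\eta(1+6\eta/\ep)$,
$x^0=x+n_Q\eta(x+y)/\ep$, and the factor $1-3\eta/\ep$ for the $H_u$
superfield, which multiplies both $1+V_i^0$ and $1+Z^0$. By
Eq.~(\ref{oneloop}), they add $3/\ep-n_Q(1+r)$, multiplied by $w_Qt_x$ or
by $b_x$, inside the respective braces. To simplify Eq.~(\ref{Vt}), note
that its two square brackets equal $j_x-\ln r+\frac12f_2-\zeta_2$ and
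$j_x-\ln r$. Their common part combines with the first line through
$\tau_Q+\tau_Q'=n_Qw_Q$. Expanding in $\ep$ then gives the terms of order
$\eta^2$ in Eqs.~(\ref{V}) and (\ref{Z}).

For $H$, the quark insertions and the effective counterterm repeat
Eq.~(\ref{D}), with $a\sigma_x$ replaced by $\frac12\eta n_Q\sigma_y$.
There is also a diagram with two quartic vertices, two squarks and one
Higgs line. It adds $3\eta^2\sum'n_QR_y$ to $Z_H^0$, where
\begin{equation}
R_y=\Big(1-\frac4d\Big)\int_k\int_q\frac1{(k^2+y)(q^2+y)(k-q)^4}
=\frac{e^{-2\ep L_y}}{2\ep(2-\ep)(1-\ep)(1+2\ep)}\ .
\label{R}
\end{equation}
The finite part of $3\eta^2\sum'\frac12n_Q(D_y-R_y)$ is the last term of
Eq.~(\ref{H}). This completes the derivation.

\section{Is Supersymmetry Respected?}

The vertex and the self-energies were computed separately, in components.
Supersymmetry relates them, and so provides checks of both their poles
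and their finite parts.

After subdivergences are removed, the poles of $V_1$, $V_2$ and $Z$ must
be equal and independent of the masses. All three are
\begin{equation}
3\eta\left[\frac1\ep+(4a-3\eta)
\Big(\frac1{2\ep}-\frac1{2\ep^2}\Big)\right]\ ,
\end{equation}
which reproduces the MSSM anomalous dimension
$\gamma_{H_u}=3\eta(1+4a-3\eta)$~\cite{MV}. Likewise, the pole in
Eq.~(\ref{zl}) gives the coefficients $88/5$ and $24$ of $g_3^2$ in the
two-loop beta functions of $\hat g_1$ and $\hat g_2$.

The finite parts obey the Ward identity that fixes the goldstino coupling
in terms of a mass splitting~\cite{Fayet}. The supersymmetry variation of
the soft scalar masses has the form of a gaugino vertex, with each charge
replaced by a squared mass. With the replacements $w_Q\to-x$,
$\tau_Q\to n_Qy$ and $\tau_Q'\to0$, the bare vertex must therefore equal
the $H_u$ self-energy at zero momentum. At order $3\eta a$, that
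self-energy is
\begin{equation}
\sump\int_k\left[\frac{2\sigma_x}{k^2}-\frac{\pi_x}{(k^2+x)^2}\right]
=-4\sump xj_x\ .
\end{equation}
Equation~(\ref{v}) agrees with this only if $x(f_2-f_1-1)$ is odd under
$x\leftrightarrow y$. It is, since
\begin{equation}
x(f_2-f_1-1)=y-x+(x+y)\ln r+(x-y)\big[rE(1/r)+E(r)/r\big]\ .
\end{equation}
At order $3\eta^2n_Q$, the self-energy is
\begin{multline}
\int_k\left[\frac{\sigma_y}{k^2}-\frac P{(k^2+x)^2}\right]-I(y,y)\\
=2(1-\ep)[I(y,0)-I(x,0)]-I(y,y)+(1-\ep)\,y\,t_xt_y\ .
\end{multline}
Collecting the terms proportional to $n_Q$ in Eq.~(\ref{Vt}) gives the
same expression for all $d$.

Two further checks test $\delta_H$. First, the $\overline{\rm MS}$ top
Yukawa coupling of the effective theory is
\begin{equation}
g_t^2=y_t^2\sin^2\!\beta\,\Big[1+a(1+L_x+L_y)
-\eta\sump n_Q\big(\tfrac14-\tfrac12L_y\big)\Big]\ .
\end{equation}
Differentiating Eq.~(\ref{main}) and dropping electroweak terms, we find
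\begin{equation}
\frac{d\ln h}{d\ln\bar\mu}
=3\kappa g_t^2+\kappa^2\big(20g_3^2g_t^2-\tfrac{27}4g_t^4\big)\ .
\end{equation}
This is the anomalous dimension of the standard model Higgs
field~\cite{Machacek}, as it must be. Second, if the gluino and squarks
have a common mass, the gluino part of $\sigma_x$ becomes the equal-mass
bubble. The steps leading to Eq.~(\ref{D}), with the integral in
Eq.~(\ref{R}), then give
$Z_H=3\eta a\sin^2\!\beta\,(\frac{13}4+3L_x+L_x^2)$. This agrees with the
infrared-finite part of Eq.~(14) of Ref.~\cite{BDPS}.

\section{Tests of Focusing}

At moderate $\tan\beta$, focusing follows from the unification-scale
boundary condition~\cite{FMM}
\begin{equation}
(m_{H_u}^2,\ m_{U_3}^2,\ m_{Q_3}^2)=m_0^2\,(1,\ 1+\xi,\ 1-\xi)\ ,
\label{bc}
\end{equation}
and Ref.~\cite{FW} proposed extrapolating measured masses to test it. It
is useful to ask what such a test depends on. Neglecting gaugino masses,
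$A$-terms and the hypercharge trace, one-loop evolution moves the three
masses along $(3,2,1)$. It multiplies their sum by a factor $\rho$ fixed
by $y_t$ and the range of scales. A light Higgs doublet at
$\tan^2\beta\gg1$ requires $m_{H_u}^2\approx0$ at the low scale, whether
by focusing or by tuning (see also Ref.~\cite{DG}). Running upward then
gives
\begin{equation}
\frac{m_{Q_3}^2+m_{U_3}^2}{m_{H_u}^2}=\frac{1+\rho}{1-\rho}
\end{equation}
for any stop mass ratio. Equation~(\ref{bc}) holds precisely when
$\rho=1/3$. The quantities to measure are therefore the scalar mass
scale, which determines $\rho$, and $\xi$, which tests universality. They
are related to the stop masses by $x=(\frac23-\xi)m_0^2$ and
$y=(\frac13+\xi)m_0^2$.

The two couplings $h_{1u}$ and $h_{2u}$ determine both. As an
illustration, give the other scalars mass $m_0$, neglect $\cos^2\beta$ in
the loop terms, and take $(g_1^2,g_2^2,g_3^2,y_t^2)=(0.23,0.40,1.0,0.60)$,
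values typical of $\bar\mu\sim10$~TeV. Differentiating the one-loop terms
at $\xi=0$ and fixed $\bar\mu$ gives
\begin{align}
\delta\tilde U_1&\approx-1.22\%\ \delta\log_{10}m_0-4.6\%\ \delta\xi\ ,
\nonumber\\
\delta\tilde U_2&\approx-0.10\%\ \delta\log_{10}m_0+1.9\%\ \delta\xi\ .
\label{jac}
\end{align}
The slopes in $m_0$ are proportional to
$\frac{21}{10}g_1^2-\frac32y_t^2$ and $\frac{13}6g_2^2-\frac32y_t^2$. The
Yukawa logarithm~\cite{GR,GL}, which Eq.~(\ref{LL}) omits, nearly cancels
the second of them. The Wino coupling therefore measures mainly the stop
mass ratio, and the Bino coupling is needed to find the scale.

For the universal case, $r=1/2$, choose $\bar\mu^2=\sqrt{xy}$. With
$E(2)=\frac32\zeta_2$ and $E(\frac12)=\frac12(\zeta_2+\ln^22)$, the terms
in Eq.~(\ref{main}) that involve $y_t$ are
\begin{align}
\tilde U_1&\supset3\eta\,(1.328+13.52\,a-4.82\,\eta)\ ,\nonumber\\
\tilde U_2&\supset3\eta\,(0.403+6.69\,a-2.73\,\eta)\ .
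\end{align}
Including $O_i$, the two-loop terms raise $\tilde U_1$ by $0.11\%$ and
$\tilde U_2$ by $0.06\%$. By Eq.~(\ref{jac}), an analysis that omitted
them would find $\xi$ too large by $0.02$ and $m_0$ too small by a factor
of about $1.5$.

For comparison, independent errors of $0.1\%$ on the two parameters would
give $\Delta\xi\approx0.04$ and $\Delta\log_{10}m_0\approx0.18$. This
precision is a target, and it is well beyond the collider estimates of
Ref.~\cite{Kilian}. Reaching it would also require $\tan\beta$,
obtainable from $h_{iu}/h_{id}$, and the weak-scale corrections that
relate the couplings to observables. The uncomputed electroweak two-loop
terms may be comparable to those of order $y_t^4$, and power corrections
matter if the gluino is not much lighter than the stops. Subject to these
limitations, Eq.~(\ref{main}) allows the scalar mass scale and the
universality of the stop masses to be extracted from the light
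superpartners with the strong and top Yukawa effects included through two
loops.

\end{document}
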